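# The semiclassical trace formula at a critical level with arbitrary analytic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the complete asymptotic expansion of the contribution of the equilibria to the semiclassical trace formula, with an explicit first singular coefficient. For −h²Δ+V the result holds for every potential that is analytic near a compact critical set, and on every bounded time interval. The critical points need not be isolated, homogeneous or extremal, and periods of the linearized flow are allowed. The result also covers the smooth potentials of Camus, and general Hamiltonians under a definiteness condition at those periods.

## 1. Setting and known results

Let $P$ be one of the following self-adjoint operators on $L^2(\mathbb R^n)$:

- $-h^2\Delta+V$, with $V$ smooth and bounded below;
- the Weyl quantization of a real symbol $\sim p+hp_1+\cdots$ in a standard symbol class, with $p+i$ elliptic.

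In the first case $p=|\xi|^2+V$ and $p_1=0$. We take the critical energy to be $0$ and assume that
$$K=\{z\in\mathbb R^{2n}:p(z)=0,\ dp(z)=0\}$$
is compact and nonempty. For $g\in C_c^\infty(\mathbb R)$ put $\varphi(E)=\int g(t)e^{-itE}dt$. For $\psi\in C_c^\infty(\mathbb R^{2n})$ equal to $1$ near $K$, the contribution of $K$ to the trace formula is
$$\gamma_h(g)=\operatorname{Tr}\big(\psi^w\varphi(P/h)\big)=\int g(t)\operatorname{Tr}\big(\psi^we^{-itP/h}\big)\,dt .$$
Up to $O(h^\infty)$ this is the quantity $\gamma_{z_0}$ of [C3]. The rest of the trace involves only regular points of the energy surface.

The best results known to me are the following.

- **Morse–Bott critical manifolds.** Brummelhuis, Paul and Uribe [BPU] treat general operators when $\operatorname{supp}g$ contains no nonzero period of the linearized flow. Khuat-Duy [KD] allows all times for Schrödinger operators. Both assume that the Hessian eigenvalues have constant multiplicities. See [C1] for nonzero periods of other operators at a nondegenerate point, and [Ko] for magnetic Laplacians and a survey.
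- **Degenerate extrema of $V$.** Camus treats $V=V_{2k}+O(|x|^{2k+1})$ with $V_{2k}$ homogeneous and definite. Minima are in [C2]. Maxima, for $g$ supported near $0$, are in [C3]. Order estimates for longer times are stated in [C5].
- **Totally degenerate points of $p$.** The papers [C4] treat isolated critical points whose homogeneous leading part is definite or of real principal type.

In [C6, §2] Camus notes that the contribution of a degenerate critical point of $V$ which is not an extremum is unknown. We determine it for all analytic singularities.

## 2. Results

### The hypothesis on the singularity

**(Mon)** Each point of $K$ has a neighbourhood $U$ with the following property. There are finitely many open sets $\Omega_i\subset\mathbb R^{2n}$, smooth maps $\pi_i:\Omega_i\to\mathbb R^{2n}$ and functions $0\le\rho_i\in C_c^\infty(\Omega_i)$ such that each $p\circ\pi_i=\pm y^{\mathbf a_i}$ is a nonconstant monomial, and
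$$\int f\,dz=\sum_i\int_{y\ge0}(f\circ\pi_i)\,\rho_i\,dy\qquad(f\in C_c(U)).$$

Here $y\ge0$ is the positive orthant. We use the same definition on $\mathbb R^n$ for $V$ and $K_V=\{V=0,\ dV=0\}$. By Lemma 4, (Mon) holds for analytic functions and for the smooth singularities listed in §1.

Under (Mon), the distributions $Z_\pm(s)=\Gamma(s)(\pm ip)^{-s}$ are defined near $K$ for small $\operatorname{Re}s>0$ and continue meromorphically. Moreover (Lemma 5), as $\lambda\to+\infty$,
$$e^{-i\lambda p}\sim\sum_{\alpha\in\mathcal E}\sum_{k<2n}\lambda^{-\alpha}(\log\lambda)^kD_{\alpha,k}\tag{1}$$
in the sense of distributions near $K$. The $D_{\alpha,k}$ are supported in $K$. The set $\mathcal E$ of exponents that actually occur consists of positive rationals with a common denominator. Put
$$\beta=\min\mathcal E,\qquad m=\max\{k:D_{\beta,k}\ne0\},\qquad D=D_{\beta,m}.$$
If $\mathcal E$ is empty, put $\beta=\infty$; there are then no singular terms below.

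### The hypothesis on the times

Let $F_z$ be the Jacobian matrix of the Hamiltonian vector field at $z$, with eigenvalues $\pm\sigma_1,\dots,\pm\sigma_n$. Put
$$\mathcal A(t,z)=\prod_{j=1}^n\frac{t\sigma_j/2}{\sinh(t\sigma_j/2)} .$$
Let $R(t,z)$ be the real subspace with complexification $\bigoplus_{l\in\mathbb Z\setminus0}\ker(tF_z-2\pi il)$. It is nonzero exactly at the real poles of $\mathcal A(\cdot,z)$. Let $I$ be a compact interval.

**(Def)** For $t\in I$ and $z\in K$, the form $p''(z)$ is definite on $R(t,z)$ whenever $R(t,z)\neq0$.

This always holds for short times. It holds for **every** $I$ in two important cases.

- If $p=|\xi|^2+V$, then $R=E\times E$, where $E$ is a sum of eigenspaces of $V''$ with positive eigenvalues. So $p''>0$ on $R$.
- If $p''$ is semidefinite at each point of $K$, its null vectors lie in $\ker F_z$, which meets $R$ only in $0$.

Near a pole $(t_0,z_0)\in I\times K$ we read $\mathcal A$ as $\mathcal A(t-i0,z)$ if $p''(z_0)>0$ on $R(t_0,z_0)$, and as $\mathcal A(t+i0,z)$ otherwise. We show in Lemma 10 that this is a distribution in $t$ depending smoothly on $z$ near $K$. Define
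$$f_+(t)=\langle D,\mathcal A(t,\cdot)e^{-itp_1}\rangle,\qquad f_-(t)=\langle\overline D,\mathcal A(t,\cdot)e^{-itp_1}\rangle .$$
These distributions are smooth near $t=0$. We write $\ell=\log(1/h)$, and $t_\pm^{-s}$ for the usual meromorphic families of distributions.

**Theorem 1.** Assume (Mon) and (Def). If $\operatorname{supp}\psi$ is close enough to $K$, depending on $I$, then for all $g\in C_c^\infty(\operatorname{int}I)$,
$$(2\pi h)^n\gamma_h(g)\sim\sum_{j\ge1}h^jW_j(g)+\sum_{\alpha\in\mathcal E+\mathbb N_0}\ \sum_{k=0}^{2n}h^\alpha\ell^k\Lambda_{\alpha,k}(g).\tag{2}$$
The distributions $W_j$ are supported at $t=0$. The distributions $\Lambda_{\alpha,k}$ do not depend on $\psi$. Furthermore:

(a) If $\beta\notin\mathbb N$, then $\Lambda_{\beta,k}=0$ for $k>m$, and
$$\Lambda_{\beta,m}=t_+^{-\beta}f_++t_-^{-\beta}f_- .$$

(b) If $\beta\in\mathbb N$, the statements in (a) hold on $t\neq0$. Also $\Lambda_{\beta,k}=0$ for $k>m+1$, and
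$$\Lambda_{\beta,m+1}(g)=\frac{\partial_t^{\beta-1}\big[g\,(f_++(-1)^{\beta-1}f_-)\big](0)}{(m+1)(\beta-1)!}.$$

(c) If $\beta>1$, the measure $p_*(\psi\,dz)$ has a continuous density $\rho_\psi$, and $W_1(g)=\rho_\psi(0)\int\varphi$.

Thus, up to integer shifts, the singular exponents are those of the classical integral (1), even at periods of the linearized flow. Away from those periods we need no hypothesis on the singularity.

**Theorem 2.** Let $p$ be merely smooth, and suppose $R(t,z)=0$ on $I\times K$. If $\operatorname{supp}\psi$ is close enough to $K$, then uniformly for $t\in I$,
$$\operatorname{Tr}(\psi^we^{-itP/h})\sim(2\pi h)^{-n}\sum_{j\ge0}h^j\int e^{-itp(z)/h}\,b_j(t,z)\,dz,$$
with $b_j$ smooth and compactly supported in $z$. Near $K$, the difference $b_0-\mathcal Ae^{-itp_1}$ lies in the ideal generated by the first derivatives of $p$. If $0\in I$, then $b_0(0,\cdot)=\psi$.

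For potentials, Theorem 1 takes the following form.

**Corollary 3.** Let $P=-h^2\Delta+V$, where $V$ satisfies (Mon). Let $(\nu,m,D_V)$ be the leading data of (1) for $V$. Then Theorem 1 holds for every $I$, with
$$\beta=\nu+\frac n2,\qquad D=\pi^{n/2}e^{-i\pi n/4}D_V\otimes\delta_{\xi=0},\qquad\mathcal A=\prod_j\frac{t\omega_j/2}{\sin(t\omega_j/2)}\ \text{ at }t-i0,$$
where the $\omega_j^2$ are the eigenvalues of $2V''(x)$.

Suppose moreover that $V\le0$ near $K_V$ and $V''=0$ on $K_V$. Near $K_V$ one then has $\operatorname{vol}\{|V|\le\varepsilon\}\sim\mu\,\varepsilon^\nu|\log\varepsilon|^m$ with $\mu>0$. With $C=\pi^{n/2}\Gamma(\nu+1)\mu/\Gamma(\beta)$,
$$\Lambda_{\beta,m}(g)=\frac{C}{\sin\pi\beta}\int\Big(\sin\frac{\pi n}2\,E_+^{\beta-1}+\sin(\pi\nu)\,E_-^{\beta-1}\Big)\varphi(E)\,dE\qquad(\beta\notin\mathbb N),\tag{3}$$
$$\Lambda_{\beta,m+1}(g)=\frac{(-1)^{\beta-1}C\sin(\pi n/2)}{\pi(m+1)}\int E^{\beta-1}\varphi(E)\,dE\qquad(\beta\in\mathbb N).\tag{4}$$

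The setting of [C3] is the case $\nu=n/2k$, $m=0$, $\mu=\frac1n\int_{S^{n-1}}|V_{2k}|^{-n/2k}$, with $I$ small. The expansion printed there omits the terms $W_j$. By (c), these dominate when $n\ge2$ and $\rho_\psi(0)\int\varphi\ne0$, so its leading term should be read as the leading singular term.

**Method.** We write the trace as an integral over discrete loops, in the spirit of Chaperon [Ch]. We separate the mean of a loop from its fluctuation, as Feynman and Kleinert [FK] do for thermal path integrals. An argument of Tougeron [T] turns the action of constant loops into exactly $-tp$. Condition (Def), which is Krein's definiteness condition, controls the fluctuations even when their Hessian degenerates. The use of resolution of singularities in §3 is classical [A, M].

## 3. Monomial integrals

We use Hironaka's theorem in the form stated in [A]. If $f\not\equiv0$ is analytic near a point, there is a proper analytic map $\pi$ from a manifold onto a neighbourhood of that point, which is an isomorphism over $\{f\neq0\}$, such that $f\circ\pi$ is locally a monomial times a nonvanishing function.

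**Lemma 4.** (Mon) holds at $z_0\in K$ in each of the following cases.

1. $p$ is analytic and nonconstant in some smooth coordinates near $z_0$.
2. $p(z_0+w)=p_{(k)}(w)+O(|w|^{k+1})$, where $p_{(k)}$ is homogeneous of degree $k$ and has no critical point other than $0$.
3. $p=|\xi|^2+V$, where $V$ satisfies (Mon).

Cases 1 and 2 apply equally to $V$.

*Proof.* In case 1, cover the compact set $\pi^{-1}(z_0)$ by charts centred on it. Absorb the nonvanishing factor into one coordinate, take a partition of unity, and split each chart into orthants. The Jacobian of $\pi$ has constant sign on each orthant, so its modulus is smooth there.

In case 2, write $p(z_0+r\theta)=r^k(p_{(k)}(\theta)+O(r))$. At $r=0$ the second factor is either nonzero or can replace an angular coordinate. Conclude as before.

In case 3, the charts for $V$ reduce $p$ to the polynomial $|\xi|^2\pm y^{\mathbf a}$ on $\{y\ge0\}$. Resolve $(|\xi|^2\pm y^{\mathbf a})y_1\cdots y_n$. Each factor becomes a monomial times a nonvanishing function, so $\{y\ge0\}$ pulls back locally to a union of orthants. Conclude as in case 1. ∎

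**Lemma 5.** Assume (Mon).

(i) $Z_\pm$ is meromorphic in $\operatorname{Re}s>0$. Its poles have order at most $2n$ and are rationals with a common denominator.

(ii) Let $u(z,w)>0$ be smooth, with $w$ in a compact parameter set. For smooth $f(z,w)$ with $z$-support close enough to $K$, depending only on $u$, we have uniformly in $w$
$$\int e^{\mp i\lambda up}f\,dz\sim-\sum_{\alpha>0}\operatorname*{Res}_{s=\alpha}\langle Z_\pm(s),(\lambda u)^{-s}f\rangle .$$

(iii) For $f(t,z)\in C_c^\infty$ with $z$-support near $K$,
$$\iint_{\pm t>0}e^{-i\lambda tp}f\,dt\,dz\sim-\sum_{\alpha>0}\operatorname*{Res}_{s=\alpha}\lambda^{-s}\langle t_\pm^{-s}\otimes Z_\pm(s),f\rangle .$$

(iv) Expansion (1) holds, and the principal part of $Z_+$ at $\alpha$ is $\sum_kk!\,D_{\alpha,k}(\alpha-s)^{-k-1}$. For $Z_-$, replace $D_{\alpha,k}$ by its conjugate. The $D_{\alpha,k}$ are supported in $K$, and $(\partial_jp)D=0$ for all $j$.

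*Proof.* Consider first a nonconstant monomial $y^{\mathbf a}$ and $f\in C_c^\infty$. The function $\zeta_f(s)=\int_{y\ge0}y^{-s\mathbf a}f\,dy$ is given by a tensor product of the distributions $(y_j)_+^{-a_js}$. So it is meromorphic, with poles in $\bigcup_{a_j>0}a_j^{-1}\mathbb N$ of order at most the dimension. The identity $(a_js-1)\zeta_f=\zeta_{y_j\partial_jf}$ shows that it decreases rapidly in vertical strips. For small $c>0$,
$$\int_{y\ge0}e^{\mp i\lambda y^{\mathbf a}}f\,dy=\frac1{2\pi i}\int_{\operatorname{Re}s=c}\Gamma(s)(\pm i\lambda)^{-s}\zeta_f(s)\,ds .$$
This is Mellin inversion when $\pm i\lambda$ is replaced by a number with positive real part, and the rapid decrease allows passage to the limit. Moving the contour to the right gives the residue expansion. The remainders are bounded by finitely many derivatives of $f$.

By (Mon) and a partition of unity, this proves (i). It also proves (iii), since $ty^{\mathbf a}$ is again a monomial.

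For (ii), near a zero of $y^{\mathbf a}$ choose $j$ with $a_j>0$ and $y_j=0$. Replace $y_j$ by $y_j\,u(\pi_i(y),w)^{1/a_j}$. This local change of variables preserves the orthant, is smooth in $w$, and makes $up$ a monomial. Finitely many such patches suffice when $|p|$ is small on $\operatorname{supp}f$. The Mellin integrands of the pieces add up to $\langle Z_\pm(s),(\lambda u)^{-s}f\rangle$, which proves (ii).

Taking $u=1$ gives (1) and the principal parts. The $D_{\alpha,k}$ vanish where $dp\ne0$, by nonstationary phase. They vanish where $p\neq0$, since $Z_+$ has no poles there. Finally $(\partial_jp)e^{-i\lambda p}=i\lambda^{-1}\partial_je^{-i\lambda p}$, and comparing coefficients of $\lambda^{-\beta}(\log\lambda)^m$ gives $(\partial_jp)D=0$. ∎

## 4. Reduction of the trace

In this section $p$ is only assumed smooth. Let $\Phi_t$ be its flow, and fix a bounded neighbourhood of $K$. For small $|\tau|$, let
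$$\phi(\tau,x,\xi)=x\cdot\xi-\tau q(\tau,x,\xi)$$
solve $\partial_\tau\phi+p(x,\partial_x\phi)=0$ there. Then $\Phi_\tau(\partial_\xi\phi,\xi)=(x,\partial_x\phi)$.

We use two conventions.

- $f\equiv\tilde f$ means that $f-\tilde f=\sum c_j\partial_jp$ near $K$, with $c_j$ smooth in all variables. By Lemma 5(iv), $D$ does not distinguish congruent functions.
- A superscript $z$ marks an object built from the quadratic Hamiltonian $w\mapsto\frac12\langle p''(z)w,w\rangle$ instead of $p$.

Primes on $p$, $q$, $\phi$ and $\kappa$ denote derivatives in phase space.

**Lemma 6.** For small $|\tau|$ there is a smooth family of diffeomorphisms $\kappa_\tau$, defined near $K$, with $\kappa_0=\mathrm{id}$ and
$$q(\tau,\cdot)=p\circ\kappa_\tau .$$
For a quadratic Hamiltonian, $\kappa_\tau$ is linear and depends analytically on $\tau$ and the Hessian. In general,
$$\kappa_\tau^{\pm1}(z)\equiv z,\qquad\kappa_\tau'(z)\equiv\kappa^z_\tau,\qquad\phi''(\tau,z)\equiv(\phi^z)''(\tau),\qquad\Phi_s(\partial_\xi\phi,\xi)\equiv z .$$

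*Proof.* Put $H(z,w)=\int_0^1(1-r)p''(z+rw)\,dr$. For a parameter $e\in\mathbb R^{2n}$ consider the Hamiltonian
$$p_{z,e}(w)=e\cdot w+\langle H(z,w)w,w\rangle,$$
and let $q_{z,e}(\tau,w)$ be the corresponding function $q$. When $e=\nabla p(z)$ we have $p_{z,e}(w)=p(z+w)-p(z)$, and hence $q_{z,e}(\tau,w)=q(\tau,z+w)-p(z)$.

The function $S=\tau q_{z,e}$ solves
$$\partial_\tau S=p_{z,e}\big(w-(0,\partial_xS)\big),\qquad S|_{\tau=0}=0 .$$
As a function of $(w,e)$, $p_{z,e}(w)$ vanishes to second order at $(0,0)$, with quadratic part $e\cdot w+\frac12\langle p''(z)w,w\rangle$. By Gronwall's inequality, $S$ also vanishes to second order there. Its quadratic part then solves the same equation for the quadratic part of $p_{z,e}$, so it depends only on $\tau$ and $p''(z)$.

Taylor's formula in $e$ now gives
$$q_{z,e}(\tau,0)=\langle B(\tau,z,e)e,e\rangle .$$
Here $B$ is smooth and symmetric, $B|_{\tau=0}=0$, and $B(\tau,z,0)$ depends only on $\tau$ and $p''(z)$. By the implicit function theorem, the equation
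$$A+A\,H(z,Ae)\,A=B(\tau,z,e)$$
has a unique small symmetric solution $A(\tau,z,e)=O(\tau)$. It satisfies $p_{z,e}(Ae)=q_{z,e}(\tau,0)$. So we may take
$$\kappa_\tau(z)=z+A(\tau,z,\nabla p(z))\,\nabla p(z).$$
For a quadratic Hamiltonian, $H$, $B$ and $A$ do not depend on $(z,w,e)$, which gives linearity and analyticity.

Any smooth function satisfies $f(z,\nabla p(z))\equiv f(z,0)$. Applying this to the objects built from $p_{z,e}$ gives all the congruences except that for $\kappa_\tau^{-1}$. That one follows because $\nabla p(\kappa_\tau z)=(1+O(\tau))\nabla p(z)$, with a smooth invertible matrix factor. ∎

Fix $T$ with $I\subset[-T,T]$, and a large **odd** integer $N$. Put $\tau=t/N$ and
$$\mathcal Y=\Big\{(y_1,\dots,y_N)\in(\mathbb R^{2n})^N:\sum y_j=0\Big\},\qquad d=\dim\mathcal Y .$$
For $\mathbf z=(z_j)_{j\in\mathbb Z/N}$ with $z_j=(x_j,\xi_j)$, define the discrete action
$$\Psi(t,\mathbf z)=\sum_j\big(\phi(\tau,x_j,\xi_j)-x_{j+1}\cdot\xi_j\big).$$
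Let $Q^z(t)$ be the Hessian of $\Psi^z$ restricted to $\mathcal Y$. Put
$$c^z(t)=N^n(\det\phi^z_{x\xi})^{N/2}\big/\det\kappa^z_\tau .$$

**Proposition 7.** There is a real smooth function
$$G(t,z,Y)=\tfrac12\langle Q(t,z)Y,Y\rangle+O(|Y|^3),\qquad Y\in\mathcal Y,$$
with the following property. Let $\mathcal O$ be any small neighbourhood of $K\times\{0\}$. If $\operatorname{supp}\psi$ is close enough to $K$, then for $|t|\le T$,
$$(2\pi h)^n\operatorname{Tr}(\psi^we^{-itP/h})=(2\pi h)^{-d/2}\iint e^{i(G-tp(z))/h}a(t,z,Y;h)\,dz\,dY+O(h^\infty).\tag{5}$$
The amplitude $a\sim\sum h^ja_j$ is supported in a compact subset of $\mathcal O$. The germs of the $a_j$ along $K\times\{0\}$ do not depend on $\psi$. Moreover,
$$Q(t,z)\equiv Q^z(t),\qquad a_0(t,z,0)\equiv c^z(t)e^{-itp_1(z)},\qquad a_0(0,z,0)=N^n\psi(z).\tag{6}$$

*Proof.* We use the standard short-time parametrix [R, Ch. IV], [Z, Ch. 10]. For $\chi\in C_c^\infty$ and small $|\tau|$, the operator $e^{-i\tau P/h}\chi^w$ has, up to $O(h^\infty)$ in trace norm, the kernel
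$$(2\pi h)^{-n}\int e^{i(\phi(\tau,x,\xi)-y\cdot\xi)/h}a^\chi(\tau,x,\xi;h)\,d\xi .$$
The classical amplitude $a^\chi$ depends linearly and locally on $\chi$ at the point $(\partial_\xi\phi,\xi)$. Its leading term is
$$\chi(\partial_\xi\phi,\xi)\,(\det\phi_{x\xi})^{1/2}\exp\Big(-i\int_0^\tau p_1(\Phi_s(\partial_\xi\phi,\xi))\,ds\Big).$$

Fix $\chi=1$ near $K$. Since $K$ consists of equilibria, $\chi=1$ near $\Phi_s(\operatorname{supp}\psi)$ for $|s|\le T$ once $\operatorname{supp}\psi$ is close to $K$. By Egorov's theorem,
$$e^{-itP/h}\psi^w=(e^{-i\tau P/h}\chi^w)^{N-1}e^{-i\tau P/h}\psi^w+O(h^\infty)$$
in trace norm. Up to $O(h^\infty)$, the trace is therefore
$$(2\pi h)^{-nN}\int e^{i\Psi/h}\,a^\psi(\tau,z_N)\prod_{j<N}a^\chi(\tau,z_j)\,d\mathbf z .$$

Put $v_j=(x_j,\xi_{j-1})$. The equation $\partial_{\mathbf z}\Psi=0$ says that $v_j=\Phi_\tau(v_{j+1})$ for all $j$. On the support of the amplitude it also forces $v_1\in\operatorname{supp}\psi$. So all critical points are as close as we wish to the constant loops in $K$. By nonstationary phase we may insert a fixed cutoff to any prescribed neighbourhood of these loops.

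Now substitute $z_j=\kappa_\tau^{-1}(z)+y_j$ with $Y=(y_j)\in\mathcal Y$. The Jacobian is $N^n\det(\kappa_\tau^{-1})'(z)$. Put $G=\Psi+tp(z)$.

At $Y=0$ we have $\Psi=-tq(\tau,\kappa_\tau^{-1}z)=-tp(z)$, so $G=0$. The function $\Psi$ is invariant under cyclic shifts. Its gradient at a constant loop is therefore a constant loop, which is orthogonal to $\mathcal Y$. Hence $G=O(|Y|^2)$. Finally, (6) follows from Lemma 6 and the formula for the leading amplitude. ∎

## 5. The quadratic model

**Lemma 8.** (i) There is a function $\Delta^z_\delta(t)$, polynomial in $\delta$ and holomorphic in $t$ near $[-T,T]$, whose square is $\det(\delta-iQ^z(t))$, and such that
$$(2\pi)^{-d/2}\int e^{i\langle(Q^z(t)+i\delta)Y,Y\rangle/2}dY=\frac1{\Delta^z_\delta(t)}\qquad(\delta>0,\ t\text{ real}).$$
It satisfies $\Delta_0^z(0)=N^n$ and $c^z(t)/\Delta^z_0(t)=\mathcal A(t,z)$.

(ii) For real $t$ there is an injective linear map $Y\mapsto v$ from $\ker Q^z(t)$ to $R(t,z)$ such that
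$$\langle\partial_tQ^z(t)Y,Y\rangle=-\langle p''(z)v,v\rangle .$$

*Proof.* We drop the superscript. Put $F=F_z$, $M=e^{\tau F}$ and $J=\det\phi_{x\xi}$.

(i) For $\zeta^N=1$, the Hessian of $\Psi$ acts on loops $(\zeta^jv)_j$ by the matrix
$$Q_\zeta=\begin{pmatrix}\phi_{xx}&\phi_{x\xi}-\bar\zeta\\ \phi_{\xi x}-\zeta&\phi_{\xi\xi}\end{pmatrix}.$$
It is Hermitian for real $t$, and $Q_{\bar\zeta}=Q_\zeta^{\mathsf T}$. The complexification of $\mathcal Y$ is the sum of the modes $\zeta\ne1$. Since $N$ is odd, these come in conjugate pairs. So the Gaussian formula holds with
$$\Delta_\delta=\prod_{\operatorname{Im}\zeta>0}\det(\delta-iQ_\zeta).$$

Because $\phi$ generates $M$,
$$(M-\bar\zeta)\begin{pmatrix}\phi_{\xi x}&\phi_{\xi\xi}\\0&1\end{pmatrix}=\begin{pmatrix}0&-\bar\zeta\\1&0\end{pmatrix}Q_\zeta,\qquad\text{so}\qquad\det Q_\zeta=\zeta^nJ\det(M-\bar\zeta).$$
At $t=0$ this gives $\Delta_0=\prod_{\zeta\ne1}|1-\zeta|^n=N^n=c(0)$.

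Suppose $F$ is invertible. Multiplying over $\zeta\neq1$ gives
$$\Delta_0^2=J^{N-1}\frac{\det(M^N-1)}{\det(M-1)} .$$
Also $Q_1=-\tau q''=-\tau\kappa_\tau^{\mathsf T}p''(z)\kappa_\tau$, so $J\det(M-1)=(\det\kappa_\tau)^2\det(\tau F)$. Hence
$$\Big(\frac c{\Delta_0}\Big)^2=\frac{\det(tF)}{\det(e^{tF}-1)}=\mathcal A^2 .$$
Both $c/\Delta_0$ and $\mathcal A$ are meromorphic and equal $1$ at $t=0$, so they coincide. For singular $F$, use continuity in the Hessian for small $t$, then analytic continuation.

(ii) The kernel is trivial at $t=0$, so let $t\ne0$. The Hessian of $\Psi$ preserves $\mathcal Y$, so any $Y\in\ker Q$ is a critical point of $\Psi$. The associated points $v_j$ satisfy $v_j=Mv_{j+1}$ and $\sum v_j=0$. Thus $v=v_1$ determines $Y$ and lies in $\bigoplus_{\zeta\ne1}\ker(M-\zeta)$. This space is contained in the complexification of $R(t,z)$, because $\tau F$ is small and so equals $\log M$.

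By the Hamilton–Jacobi equation and conservation of energy,
$$\partial_t\Psi(t,Y)=-\frac1N\sum_j\tfrac12\langle p''(z)v_j,v_j\rangle=-\tfrac12\langle p''(z)v,v\rangle .\qquad∎$$

**Proof of Theorem 2.** By (6) and Lemma 8(ii), $Q$ is invertible on $I\times K$. For small $\mathcal O$, the only critical point of $G(t,z,\cdot)$ is $Y=0$, with critical value $0$. Apply stationary phase in $Y$ to (5). The statements on $b_0$ follow from (6) and Lemma 8(i), noting that $Q(0,z)=Q^z(0)$. ∎

## 6. Periods of the linearized flow

Assume (Def). By Lemma 8(ii), $\partial_tQ$ is definite on $\ker Q$ at each point of $I\times K$. So $\langle\partial_tQ\,Y,Y\rangle$ and $QY$ never vanish together there when $Y\ne0$. By compactness, for small $\mathcal O$,
$$|\partial_tG|+|Y|\,|\partial_YG|\ge c|Y|^2\qquad\text{on }I\times\mathcal O.\tag{7}$$

**Lemma 9.** For $f\in C_c^\infty(\operatorname{int}I\times\mathcal O)$,
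$$(2\pi h)^{-d/2}\iint e^{iG/h}f\,dt\,dY\sim\sum_{j\ge0}h^jL_jf(z)$$
in $C^\infty$ with respect to $z$. The value $L_jf(z)$ depends continuously on $f$, and only on its germ along $Y=0$ at that $z$. Moreover,
$$L_0f(z)=\lim_{\delta\downarrow0}\,(2\pi)^{-d/2}\iint e^{i\langle(Q(t,z)+i\delta)Y,Y\rangle/2}f(t,z,0)\,dt\,dY.\tag{8}$$
The same holds for any phase which is $O(|Y|^2)$ and satisfies (7), with any additional smooth parameters.

*Proof.* Put $\varepsilon=\sqrt h$ and rescale $Y$. The left side becomes
$$L(\varepsilon,z)=(2\pi)^{-d/2}\iint e^{iG_\varepsilon}f(t,z,\varepsilon Y)\,dt\,dY,\qquad G_\varepsilon=\varepsilon^{-2}G(t,z,\varepsilon Y).$$
The function $G_\varepsilon$ is smooth for real $\varepsilon$, including $\varepsilon=0$.

Say that $u$ has order $r$ if $|\partial_{t,z}^a\partial_Y^bu|\le C_{ab}\langle Y\rangle^{r-|b|}$ on the support of the integrand, uniformly in $\varepsilon$. Then $G_\varepsilon$ has order $2$ and the amplitude has order $0$. Each $\varepsilon$-derivative raises these orders by one. On $|Y|\ge1$ the operator
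$$\mathcal L=\frac{\partial_tG_\varepsilon\,\partial_t+|Y|^2\,\partial_YG_\varepsilon\cdot\partial_Y}{i\big(|\partial_tG_\varepsilon|^2+|Y|^2|\partial_YG_\varepsilon|^2\big)}$$
fixes $e^{iG_\varepsilon}$. By (7), its transpose lowers the order by $2$.

Repeated integration by parts shows that $L$ extends smoothly in $(\varepsilon,z)$ across $\varepsilon=0$. The substitution $Y\mapsto-Y$ shows that $L$ is even in $\varepsilon$. Taylor's formula gives the expansion. Formula (8) follows because the functions $e^{-\delta|Y|^2/2}$ have order $0$ uniformly in $\delta\in(0,1]$ and tend to $1$. ∎

Apply the lemma with $f=g(t)a$. It defines distributions $b_j(\cdot,z)$ in $t$, smooth in $z$, such that
$$(2\pi h)^{-d/2}\int e^{iG/h}a\,dY\sim\sum_jh^jb_j(t,z).\tag{9}$$
Their germs at $K$ do not depend on $\psi$. For small $|t|$ they are the smooth functions of Theorem 2.

**Lemma 10.** The boundary value $\mathcal A(\cdot,z)$ of §2 exists and is smooth in $z$ near $K$. For every test function $g$,
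$$\int g\,b_0\,dt\equiv\int g\,\mathcal A\,e^{-itp_1}dt .$$

*Proof.* By (6), $Q=Q^z+\sum(\partial_jp)Q_j$ with smooth symmetric $Q_j(t,z)$. For small $e$ and $z$ near $K$, the quadratic phase with matrix $Q^z+\sum e_jQ_j$ satisfies (7). By Lemma 9, the corresponding limit (8) is smooth in $(z,e)$. Comparing $e=\nabla p(z)$ with $e=0$, and using (6) for the amplitude, we get
$$\int g\,b_0\,dt\equiv\lim_{\delta\downarrow0}\int g(t)\,e^{-itp_1(z)}\frac{c^z(t)}{\Delta^z_\delta(t)}\,dt .$$
The right side is smooth in $z$. It remains to identify the limit near a point $(t_0,z_0)\in I\times K$ with $R(t_0,z_0)\ne0$.

Suppose $p''(z_0)>0$ on $R(t_0,z_0)$; the other case is symmetric. By Lemma 8(ii) there are $C,c>0$ such that, for $(t,z)$ near $(t_0,z_0)$ and complex unit vectors $v$,
$$-\langle\partial_tQ^z(t)v,v\rangle+C|Q^z(t)v|^2\ge2c .$$
Let $\eta>0$ and $\delta\ge0$ be small, and put $w=(Q^z(t-i\eta)+i\delta)v$. If $|w|\le\eta$, then $|Q^z(t)v|=O(\eta+\delta)$, and so
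$$|w|\ge\operatorname{Im}\langle w,v\rangle=\delta-\eta\langle\partial_tQ^z(t)v,v\rangle+O(\eta^2)\ge c\eta .$$
In every case $|w|\ge\min(c,1)\,\eta$.

Hence $1/\Delta^z_\delta$ is holomorphic in a fixed lower half-neighbourhood of $t_0$. It is $O(\eta^{-d/2})$ there, uniformly in $\delta$, and tends pointwise to $1/\Delta^z_0$. By Stokes' formula, its boundary value applied to a test function is an integral against $\bar\partial$ of an almost analytic extension. Dominated convergence gives $1/\Delta^z_\delta\to1/\Delta^z_0(t-i0)$ as distributions. Lemma 8(i) finishes the proof. ∎

The factor $e^{iG/h}$ in (5) oscillates in $z$, so (1) cannot be inserted directly. The next lemma shows that doing so nevertheless gives the correct expansion.

**Lemma 11.** Assume (Mon) and (Def), and fix $t_*>0$. If $\mathcal O$ is small enough and $f\in C_c^\infty(\operatorname{int}I\times\mathcal O)$ is supported in $\pm t\ge t_*$, then
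$$\iiint e^{i\lambda(G-tp)}f\,dt\,dz\,dY\sim-\sum_{\alpha>0}\operatorname*{Res}_{s=\alpha}\Big\langle Z_\pm(s),\iint(\lambda|t|)^{-s}e^{i\lambda G}f\,dt\,dY\Big\rangle .$$
This means that the error is smaller than any given power of $\lambda^{-1}$ once enough residues are taken.

*Proof.* Write $Y=r\theta$ with $r\ge0$ and $|\theta|=1$. Then $G=r^2\widetilde G(t,z,r,\theta)$, where $\widetilde G$ is smooth and equals $\frac12\langle Q\theta,\theta\rangle$ at $r=0$. Consider a point with $t\in I$, $\pm t\ge t_*$, $z\in K$ and $r=0$. There are two cases.

- If $\widetilde G\ne0$, use $w_1=r|\widetilde G|^{1/2}$ as a coordinate in place of $r$. Then $G=w_1^2$ or $G=-w_1^2$.
- If $\widetilde G=0$, then $d_{t,\theta}\widetilde G\ne0$. Indeed, if also $d_\theta\widetilde G=0$, then $Q\theta=0$, and so $\partial_t\widetilde G\neq0$. Take $w_1=r$, and use $w_2=\widetilde G$ in place of one of the coordinates $(t,\theta)$. Then $G=w_1^2w_2$.

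In both cases we get coordinates $(z,w)$, with $z$ unchanged, in which the domain is $w_1\ge0$ and $G=G_0(w)$ **does not depend on $z$**. In these coordinates $|t|=u(z,w)$ is smooth and positive.

Fix a finite cover by such charts and a partition of unity, and then shrink $\mathcal O$. The integral becomes a finite sum of terms
$$\int_{w_1\ge0}e^{i\lambda G_0(w)}\int e^{\mp i\lambda u(z,w)p(z)}\tilde f(z,w)\,dz\,dw .$$
Apply Lemma 5(ii) to the inner integral, uniformly in $w$. Move the $w$-integral inside the pairing with $Z_\pm(s)$. For each fixed $z$, change back to the variables $(t,Y)$ and sum the pieces. ∎

## 7. Proof of Theorem 1

Choose $t_*>0$ such that $R(t,z)=0$ for $|t|\le2t_*$ and $z\in K$. Split $g$ into three parts, supported in $|t|<2t_*$, in $t>t_*$ and in $t<-t_*$.

To the first part apply Theorem 2 and Lemma 5(iii). To the other two apply (5), Lemma 11 with $\lambda=1/h$, and then (9). The fixed factor $h^{-d/2}$ in (5) is harmless, because the remainders in Lemma 11 have arbitrarily high order. Adding the three results gives
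$$(2\pi h)^n\gamma_h(g)\sim-\sum_{j\ge0}\sum_\pm\sum_{\alpha>0}\operatorname*{Res}_{s=\alpha}\ h^{s+j}\Big\langle Z_\pm(s),\int t_\pm^{-s}g(t)\,b_j(t,\cdot)\,dt\Big\rangle.\tag{10}$$
The products $t_\pm^{-s}b_j$ make sense because $b_j$ is smooth near $t=0$.

The family $t_\pm^{-s}$ has simple poles at the positive integers $\alpha$. Its principal part there is
$$f\longmapsto\frac{(\pm1)^{\alpha-1}f^{(\alpha-1)}(0)}{(\alpha-1)!\,(\alpha-s)} .\tag{11}$$

At each $\alpha$, split $Z_\pm$ into its principal part and its holomorphic part. The holomorphic parts contribute to (10) only through (11). They give positive integer powers of $h$, with coefficients supported at $t=0$. These are the $W_j$.

The principal parts give the $\Lambda_{\alpha,k}$, with $\alpha\in\mathcal E+\mathbb N_0$ and $k\le2n$. They involve only the germs of the $b_j$ at $K$, so they do not depend on $\psi$. This proves (2).

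The terms $\Lambda_{\beta,k}$ come only from $j=0$ and $\alpha=\beta$. The most singular term of $Z_+$ at $\beta$ is $m!\,D(\beta-s)^{-m-1}$, and that of $Z_-$ has $\overline D$ in place of $D$. By Lemmas 5(iv) and 10,
$$\langle D,b_0\rangle=f_+,\qquad\langle\overline D,b_0\rangle=f_- .$$
Statements (a) and (b) now follow from (11) and the identity
$$-\operatorname*{Res}_{s=\beta}\,h^s(\beta-s)^{-k-1}=h^\beta\ell^k/k!.$$

If $\beta>1$, the Fourier transform of $p_*(\psi\,dz)$ is integrable by (1). So $\rho_\psi$ is continuous. For $0<\operatorname{Re}s<\beta$ we have
$$\langle Z_\pm(s),\psi\rangle=\int_0^\infty\lambda^{s-1}\int e^{\mp i\lambda p}\psi\,dz\,d\lambda .$$
Since $b_0(0,\cdot)=\psi$, Fourier inversion gives
$$W_1(g)=g(0)\langle Z_+(1)+Z_-(1),\psi\rangle=2\pi g(0)\rho_\psi(0)=\rho_\psi(0)\int\varphi .$$
This is (c). ∎

## 8. Proof of Corollary 3, and examples

The symbol $p$ satisfies (Mon) by Lemma 4. It satisfies (Def) for every $I$, with positive sign. Also
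$$e^{-i\lambda|\xi|^2}=\pi^{n/2}e^{-i\pi n/4}\lambda^{-n/2}\big(\delta_0+O(\lambda^{-1})\big)$$
as distributions. Taking the tensor product with (1) for $V$ gives $\beta$, $m$ and $D$. The eigenvalues of $F_z$ are $\pm i\omega_j$, which gives $\mathcal A$.

Now let $V\le0$ near $K_V$. Then $\Gamma(s)(iV)^{-s}=e^{i\pi s/2}\Gamma(s)|V|^{-s}$, and $\Gamma(s)|V|^{-s}$ is the Mellin transform of $e^{-\lambda|V|}$. The integral of $e^{-\lambda|V|}$ near $K_V$ is at least $c\lambda^{-n/2}$, so $\nu<\infty$. The proof of Lemma 5 gives
$$e^{-\lambda|V|}=\lambda^{-\nu}(\log\lambda)^m\big(e^{-i\pi\nu/2}D_V+o(1)\big).$$
Hence $e^{-i\pi\nu/2}D_V$ is a nonzero positive measure on $K_V$. Call its mass $\Gamma(\nu+1)\mu$. Karamata's Tauberian theorem gives the stated volume asymptotics.

If $V''=0$ on $K_V$, then $\mathcal A=1$ there, and
$$f_\pm=C\,\Gamma(\beta)\,e^{\pm i\pi(\beta-n)/2}.$$
For $\beta\notin\mathbb N$, formula (3) follows from Theorem 1(a) and
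$$\int E_\pm^{\beta-1}\varphi\,dE=\Gamma(\beta)\big\langle e^{\mp i\pi\beta/2}t_+^{-\beta}+e^{\pm i\pi\beta/2}t_-^{-\beta},\,g\big\rangle .$$
Formula (4) follows from Theorem 1(b) and $g^{(j)}(0)=\frac{i^j}{2\pi}\int E^j\varphi\,dE$. ∎

In the examples below $n=2$, $K=\{0\}$, and the formulas describe $V$ or $p$ near the origin.

**A non-homogeneous maximum.** Let $V=-x_1^2x_2^2-x_1^6-x_2^6$. The area of $\{|V|\le\varepsilon\}$ is asymptotic to $\frac23\varepsilon^{1/2}|\log\varepsilon|$. By (3), the first singular term of $\gamma_h(g)$ is
$$-\frac1{6\pi}\,h^{-1/2}\log(1/h)\int E_-^{1/2}\varphi(E)\,dE .$$
A logarithm in the first singular term never occurs in even dimension for the maxima of [C3].

**A degenerate non-extremum, through all periods.** Let $V=\frac14\omega^2x_1^2+x_2^3$, with $\omega>0$, plus analytic terms of weight greater than $1$ for the weights $(\frac12,\frac13)$. By the splitting lemma, a change of variables tangent to the identity removes the extra terms from $V$. So $\nu=\frac56$, $m=0$ and
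$$D_V=\frac{2\sqrt{3\pi}}\omega\,\Gamma(\tfrac43)\,e^{-i\pi/4}\delta_0 .$$
For $g\in C_c^\infty(0,\infty)$ we obtain
$$\gamma_h(g)=\frac{\sqrt3\,\Gamma(4/3)\,e^{-3i\pi/4}}{4\sqrt\pi}\;h^{-1/6}\int\frac{g(t)\,t^{-5/6}}{\sin\big(\omega(t-i0)/2\big)}\,dt+o(h^{-1/6}).$$

**Condition (Def) cannot be dropped for general symbols.** Let the full symbol be $\frac12(x_1^2+\xi_1^2-x_2^2-\xi_2^2)$, so that $\beta=2$. Microlocally near $0$ we have $e^{-2\pi iP/h}=1$. By Theorem 1(c), for $\psi\geq0$ the trace has a term of order $h^{-1}$ at $t=0$, and therefore also at $t=2\pi$. Expansion (2) allows no such term at a nonzero time.
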